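\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remar}[prop]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
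\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\op}{\mathrm{op}}

\title{Hecke characters of noncommutative motives and the lattice conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice conjecture predicts that the cohomology of a smooth proper dg-category over a number field has the arithmetic properties of the cohomology of a variety. We prove several of these properties for all invertible noncommutative motives, with no assumption of geometric origin. The Hodge type of such a motive is that of an algebraic Hecke character, and its Frobenius eigenvalues are the values of this character up to roots of unity. More generally, we attach global Galois representations to motives of pure parity with geometric adjoint. The main tool is the $K(1)$-local logarithm. The lattice conjecture itself is not proved here.
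\end{abstract}

\maketitle

\section{Introduction}

A smooth proper $\bbC$-dg-category $T$ has a de Rham cohomology, its periodic cyclic homology $\HP(T)$, and a Hodge filtration on it whose graded pieces are the Hochschild homology groups (\cite{Kal}). It was conjectured in \cite{KKP} that these data underlie a rational Hodge structure. A.~Blanc \cite{Bla} proposed topological K-theory as the source of the rational structure; his \emph{lattice conjecture} asserts that $\Ktop(T)\otimes\bbC\to\HP(T)$ is an equivalence. It holds for admissible subcategories of derived categories of varieties, and the same map is an equivalence for many categories which are not smooth and proper (\cite{Bla}, \cite{Kon}, \cite{Kha}).

Classes in $\Ktop(T)$ come from families of objects parametrized by varieties. So the conjecture says in particular that the cohomology of $T$ occurs in the cohomology of varieties, and this has arithmetic consequences. Let $T$ be defined over a number field $F$. K.~Matsumoto \cite{Mat}, developing ideas of P.~Scholze, attaches to a place $v\mid p$ de Rham representations of the local Galois group $G_{F_v}$. They are made from topological cyclic homology, which sees only the $v$-adic completion of $T$. Nothing in the construction relates different places, and the Frobenius eigenvalues are a priori just $p$-adic numbers. One expects that these representations are restrictions of global ones and that the eigenvalues are algebraic; the latter is a part of the noncommutative Weil conjecture (\cite{Kont}, \cite{Tab}).

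We prove the rank one case of these expectations, up to characters of finite order, together with an extension to higher rank. A \emph{motive} will mean a noncommutative Chow motive with coefficients in $\Qb$, that is, a smooth proper dg-category with an idempotent $\rK_0$-correspondence. It is \emph{geometric} if it is a summand of the motive of a smooth projective variety. It has \emph{pure parity} $\epsilon\in\{0,1\}$ if its Hochschild homology lies in degrees $\equiv\epsilon \bmod 2$. If moreover it has rank one, then for each $\sigma:F\to\Qb$ the $\sigma$-component of its Hochschild homology is a line in some degree $\epsilon+2h(\sigma)$, and we call $h$ the \emph{Hodge type}. An embedding $\iota:\Qb\to\Qb_p$ and a place $v\mid p$ give a $\Qb_p$-representation $V_v(M)$ of $G_{F_v}$.

\begin{theo}\label{main}
Let $M$ be a motive of pure parity and rank $r\ge1$ over a number field $F$, such that $M^\vee\otimes M$ is geometric. For instance, $M$ can be any $\otimes$-invertible motive. Then the following holds for almost all primes $p$ and all $\iota:\Qb\to\Qb_p$.

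a) There is a continuous representation $G_F\to GL_r(\Qb_p)$ whose restriction to $G_{F_v}$, for every $v\mid p$, is a twist of $V_v(M)$ by a character of finite order.

b) For $v\mid p$ the crystalline Frobenius eigenvalues of $V_v(M)$ are Weil numbers.

c) Let $r=1$. There is an integer $w$ with $h(\sigma)+h(c\sigma)=w$ for all $\sigma$ and all complex conjugations $c\in G_\bbQ$. If $\alpha_v$ is the Frobenius eigenvalue at $v\mid p$ and $\mathfrak p_v^m=(x)$, then
$$
\alpha_v^m=\zeta\cdot\iota\Big(\prod_{\sigma:F\to\Qb}\sigma(x)^{h(\sigma)}\Big)
$$
for a root of unity $\zeta$.
\end{theo}

Part c) is the Shimura--Taniyama formula. It says that $h$ is the infinity type of an algebraic Hecke character, whose values are the $\alpha_v$ up to roots of unity. For $F=\bbQ$ it gives $\alpha_p=\zeta p^h$, whereas the local theory allows $p^h$ times any unit. We stress that $M$ itself is not assumed to be geometric. As applications, we show that Kimura-finite motives with complex multiplication carry polarizable pure Hodge structures (Corollary~\ref{CM}), and we treat twisted sectors of quotients of abelian varieties by Fourier--Mukai transforms (Corollary~\ref{orbifold}).

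The difficulty is that we cannot show that $\Ktop(M)$ is nonzero, so there is no group on which $G_F$ visibly acts. We therefore construct the character directly. Write $\langle\chi\rangle$ for the pro-$p$ part of a $p$-adic character $\chi$.

\begin{theo}\label{glueintro}
Let $L$ be a motive of rank one over $F$ such that $L^\vee\otimes L$ is geometric. For almost all $p$ and all $\iota$, the characters $\langle V_v(L)\rangle$, $v\mid p$, are the restrictions of a single continuous character of $G_F$.
\end{theo}

The proof rests on the fact that the $K(1)$-localization of a Picard spectrum depends only on the endomorphisms of the unit object. Thus an invertible motive has a logarithm in $\pi_{-1}L_{K(1)}\rK(F)$, even if it admits no nonzero map from any variety. The logarithm was computed by C.~Rezk \cite{Rez}. The idea of extending it to Picard spectra to obtain Galois characters and reciprocity laws is due to D.~Clausen \cite{Cla1}, \cite{Cla2}.

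These results fall short of the lattice conjecture, even in rank one. We do not produce a preferred rational structure, and we do not control the roots of unity in c).

\subsubsection*{Structure of the paper}

The second section sets up the category of motives and recalls their local realizations. In the third section we attach a character to an equivariant invertible object. The fourth section computes $K(1)$-local topological cyclic homology for motives with even Hochschild homology. In the fifth section we prove Theorems~\ref{glueintro} and~\ref{main}. The last section contains the applications.

\subsubsection*{Conventions}

Dg-categories are small, pretriangulated and idempotent-complete, and we regard them as linear stable $\infty$-categories. Group actions are homotopy coherent; Galois groups acting on categories or spectra are taken with the discrete topology. The prime $p$ is odd. If the residue field at $v$ has $p^f$ elements, the Frobenius eigenvalues of a crystalline representation are those of $\varphi^f$ on the covariant $D_\cris$. A \emph{Weil number} is an algebraic number whose complex conjugates all have the same absolute value, a rational power of $p$.

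\section{Motives and their local realizations}

In this section, we fix the category of motives and recall the facts from $p$-adic Hodge theory that we need. For the sake of Section~\ref{secorb} we allow an action of a cyclic group $G$, and Theorems~\ref{main} and~\ref{glueintro} will be proved in this generality. The introduction describes the case $G=1$.

Let $G$ be cyclic of order $n$, and suppose that $F$ contains the $n$-th roots of unity. For an $\cO_F[1/n]$-algebra $k$, let $\cD_k$ be the symmetric monoidal $\infty$-category of smooth proper $k$-dg-categories with a $G$-action. Every $T\in\cD_k$ is dualizable, with dual $T^\op$. The functor of equivariant objects $T\mapsto T^G$ is lax symmetric monoidal. As $n$ is invertible, $T^G$ is Morita equivalent to the crossed product $T\rtimes G$. Hence it is smooth and proper, and its formation commutes with base change. For any additive invariant $\cE$ we have $\cE(\one^G)=\bbZ[\hat G]\otimes\cE(k)$, where $\hat G=\Hom(G,F^\times)$. In particular $\HH(\one^G/k)$ is the ring of $k$-valued functions on $G$.

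\begin{lemm}\label{kunneth}
Let $g$ be a generator of $G$. The direct factor of $\HH(T^G/k)$ at $g$ is a symmetric monoidal functor of $T\in\cD_k$.
\end{lemm}

\begin{proof}
The Hochschild complex of $T\rtimes G$ is $\bigoplus_{s\in G}\HH(T,s)_G$, where $\HH(T,s)$ is Hochschild homology with coefficients in the autoequivalence $s$. The element $g$ acts trivially on the homology of $\HH(T,g)$, so the factor at $g$ is $\HH(T,g)$. This identification is induced by the forgetful functor $T^G\to T$, and so respects external products. It remains to apply the K\"unneth formula for Hochschild homology with coefficients.
\end{proof}

Fix an injective homomorphism $\gamma:\hat G\to\Qb^\times$, and let $e_\gamma\in\Qb[\hat G]$ be the corresponding idempotent. The category of \emph{motives} is the idempotent completion of the category with the objects of $\cD_F$ and the morphisms
$$
\Hom(T,T')=e_\gamma\big(\rK_0((T^\op\otimes T')^G)\otimes\Qb\big).
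$$
It is a rigid tensor category with $\End(\one)=\Qb$. By Lemma~\ref{kunneth}, $T\mapsto e_\gamma(\HH_*(T^G/F)\otimes_\bbQ\Qb)$ extends to a tensor functor $\HH_*$ from motives to graded $F\otimes\Qb$-modules. All $\sigma$-components of $\HH_*(M)$ have the same Euler characteristic, namely $\dim M$. So if $M$ has pure parity, they all have the same dimension, which is the rank of $M$. An invertible motive has pure parity and rank one.

\begin{defi}
An object $S\in\cD_F$ is \emph{geometric} if, for all $a,b\ge0$, the category $(S^{\otimes a}\otimes(S^\op)^{\otimes b})^G$ is an admissible subcategory of $\Perf(Y)$ for some smooth projective $Y$. A motive is geometric if it is a summand of such an $S$.
\end{defi}

Any finite collection of motives, morphisms, identities between them and admissible embeddings is defined over $R=\cO_F[1/N]$, with coefficients in $\cO=\cO_E[1/N]$, for some number field $E\subset\Qb$ and some $N$. For dg-categories this is \cite{Toe}. The actions descend because automorphism spaces of smooth proper categories are truncated and $BG$ has finite skeleta, and the morphisms descend because $\rK_0$ commutes with filtered colimits. We choose such models and keep the same notation for them. We will enlarge $N$ finitely many times. In particular, $N$ is divisible by $2n$ and by the discriminant of $E$, and the Hochschild homology groups involved are projective over $R$. ``Almost all $p$'' means $p\nmid N$.

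Fix $p\nmid N$ and $\iota:\Qb\to\Qb_p$. The closure $W$ of $\iota(\cO)$ is the ring of Witt vectors of a finite field. For $v\mid p$ let $C$ be a completed algebraic closure of $F_v$.

\begin{theo}\label{matsumoto}
(\cite{Mat}, Theorems 1.2 and 3.36, Propositions 2.3 and 2.14)
Let $U$ be a smooth proper dg-category over $\cO_{F_v}$. Then $V_i(U)=\pi_iL_{K(1)}\TC(U_{\cO_C})[1/p]$ is a crystalline representation of $G_{F_v}$. There is a natural filtered isomorphism $D_{\mathrm{dR}}(V_i(U))\simeq\HP_i(U_{F_v})$, and the $j$-th graded piece is $\HH_{i+2j}(U_{F_v})$. The isocrystal $D_\cris(V_i(U))$ is $\TP_i[1/p]$ of the special fiber.
\end{theo}

For $M=(T,e)$ of pure parity $\epsilon$, we let $V_v(M)$ be the image of $\iota(e)$ on $V_\epsilon(T^G)\otimes_{\bbQ_p}\Qb_p$. Replacing $\epsilon$ by $\epsilon+2$ changes it by a Tate twist. If $M$ has rank one, $V_v(M)$ is a crystalline character whose filtration jumps in degree $h(\sigma)$ at the embedding $\iota\sigma$. Such characters are described as follows.

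\begin{prop}\label{local}
(\cite{Con}, Appendix B)
Let $\chi:G_{F_v}\to\Qb_p^\times$ be crystalline, with Frobenius eigenvalue $\alpha$ and filtration jumps $h_\tau$, $\tau:F_v\to\Qb_p$. Let $\rec_v$ be the reciprocity map sending uniformizers to geometric Frobenius elements. Then
$$
\chi(\rec_v(x))=\alpha^{v(x)}\prod_\tau\tau(x)^{-h_\tau},\qquad x\in F_v^\times .
$$
\end{prop}

We will also need stable versions of the category of motives. A lax symmetric monoidal functor $\cE$ from $\cD_R$ to spectra is a commutative algebra for the Day convolution (\cite{LurHA}, Section 2.2.6). Let $\Mod(\cE)$ be its category of modules. As all objects of $\cD_R$ are dualizable, the free modules $\cE(T\otimes-)$ define a symmetric monoidal functor $\cD_R\to\Mod(\cE)$, and the mapping spectrum from $T$ to $T'$ is $\cE(T^\op\otimes T')$. A map of algebras induces a symmetric monoidal base change functor.

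Let $\bbS_W$ be the \'etale algebra over the $p$-complete sphere with $\pi_0=W$. For an $R$-algebra $k$ put
$$
\rK_k(T)=\big(\bbS_W\otimes\rK(T^G\otimes_Rk)\big)^\wedge_p[e_\gamma^{-1}],\qquad \bK_k=L_{K(1)}\rK_k .
$$
The same formula with $k=\cO_C$, applied to $\TC$, $\TC^-$, $\TP$, $\THH$ and $\HH(-/\cO_C)$, defines $\rK_R$-algebras, which we denote by the same symbols. Put $\bV=L_{K(1)}\TC$. Homotopy idempotents split in $\Mod(\rK_R)$, so each of our motives defines an object there. For $X\in\Mod(\rK_R)$ and a $\rK_R$-algebra $\cE$, we write $\cE(X)$ for the spectrum of maps from $\one$ to $X$ in $\Mod(\cE)$. Thus
$$
V_v(M)=\pi_0\bV(\Sigma^{-\epsilon}M)\otimes_W\Qb_p .
$$

\section{The logarithm of an invertible object}

In this section, we attach a character to an equivariant invertible object of a tensor category, without assuming that the object has any nonzero sections.

Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category such that the $E_\infty$-ring $A=\End(\one)$ is $K(1)$-local. Let $\pic(\cC)$ be the connective spectrum of invertible objects. Its connected cover is $\Sigma\,\mathrm{gl}_1A$, and the unit components of $\Omega^\infty\mathrm{gl}_1A$ and $\Omega^\infty A$ are naturally equivalent pointed spaces. The functor $L_{K(1)}$ kills spectra which are bounded above, and it factors through $\Omega^\infty$ by the theorem of Bousfield and Kuhn (\cite{Kuh}). We get a map
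$$
\ell:\pic(\cC)\longrightarrow L_{K(1)}\pic(\cC)\simeq\Sigma L_{K(1)}\mathrm{gl}_1A\simeq\Sigma A ,
$$
natural in $\cC$. In particular an invertible object $X$ has a logarithm $\ell(X)\in\pi_{-1}A$.

\begin{theo}\label{rezk}
(\cite{Rez}, Theorem 1.9)
If $\pi_0A$ is torsion-free, the map $\pi_1\ell:(\pi_0A)^\times\to\pi_0A$ is $x\mapsto\frac1p\log(x^p/\psi(x))$. Here $\psi$ is the lift of Frobenius defined by the power operation.
\end{theo}

Suppose $\pi_0A=W$. Then $\psi$ is the Witt vector Frobenius, as there is no other lift, and $\pi_1\ell=(1-\psi/p)\log$. This map kills the roots of unity. It restricts to an isomorphism $1+pW\simeq W$, because $p-\psi$ is bijective on $W$. We write $\langle\cdot\rangle:W^\times\to1+pW$ for the projection.

\begin{prop}\label{character}
Let a group $\Gamma$ act on $\cC$. Suppose that $\pi_{-1}A=0$ and that $\pi_0A=W$ with the trivial action. To every $\Gamma$-equivariant invertible object $X$ one can attach a homomorphism $\rho_X:\Gamma\to1+pW$ with the following properties.

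a) It is compatible with restriction to subgroups and with equivariant symmetric monoidal exact functors inducing the identity on $W$.

b) If $X\simeq\one$ non-equivariantly and $\Gamma$ acts on $\pi_0\Hom(\one,X)$ by $\chi$, then $\rho_X=\langle\chi\rangle$.

c) Let $\cC_0$ be a category as above with trivial action, with no condition on the homotopy groups of its $K(1)$-local ring $\End(\one)$. If $X$ is the image of an invertible $X_0\in\cC_0$ under an equivariant symmetric monoidal exact functor, and $\ell(X_0)$ is divisible by $p^k$, then $\rho_X\equiv1\bmod p^{k+1}$.
\end{prop}

\begin{proof}
Let $Z$ be a spectrum with a $\Gamma$-action. A class $z\in\pi_0Z^{h\Gamma}$ with zero image in $\pi_0Z$ has a leading term $m(z)\in H^1(\Gamma,\pi_1Z)$ in the homotopy fixed point spectral sequence. It is additive in $z$ and natural in $(\Gamma,Z)$. For $Z=\pic(\cC)$ and $X$ as in b), the class $m([X])\in\Hom(\Gamma,W^\times)$ measures the failure of a trivialization of $X$ to be equivariant. We choose the sign of $m$ so that it equals $\chi$.

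For a general $X$ the class $m([X])$ is not defined. However, $\ell[X]\in\pi_0(\Sigma A)^{h\Gamma}$ always has zero image in $\pi_{-1}A=0$. We define $\rho_X$ by the equation
$$
\pi_1\ell\circ\rho_X=m(\ell[X])\in\Hom(\Gamma,W).
$$
Now a) and b) follow from the naturality of $\ell$ and $m$. In c), the class $\ell[X]$ is the image of $\ell(X_0)$. So $m(\ell[X])$ is divisible by $p^k$.
\end{proof}

\section{Topological cyclic homology of even motives}

In this section, we prove an integral K\"unneth formula for $\bV$ in the case that we need. The argument is the usual passage from Breuil--Kisin--Fargues modules to \'etale cohomology (cf.~\cite{BMS}, \cite{Mat}).

Recall from \cite{BMS}, Section 6, that with $p$-adic coefficients
$$
\THH_*(\cO_C)=\cO_C[u],\qquad \TC^-_*(\cO_C)=A_{\inf}[u,t]/(ut-\xi),\qquad \TP_*(\cO_C)=A_{\inf}[t^{\pm1}],
$$
where $|u|=2$ and $|t|=-2$. The map $\varphi:\TC^-\to\TP$ is the Witt vector Frobenius on $\pi_0$. These rings are algebras over $\rK(\cO_C)^\wedge_p\simeq ku^\wedge_p$. The Bott element $\beta$ maps to $au$, where the reduction of $a\in A_{\inf}$ is a nonzero non-unit of $\cO_C^\flat$ (\cite{HN}, Section 1.3). For modules over these rings, $K(1)$-localization consists in inverting $\beta$ and completing at $p$.

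Call $X\in\Mod(\rK_R)$ \emph{even} if it is a retract of a shift of an object of $\cD_R$, and $\pi_*\HH(X)$ is a projective $W\otimes_{\bbZ_p}\cO_C$-module concentrated in even degrees. By Lemma~\ref{kunneth}, even objects are closed under tensor products and duals. If $M$ is one of our motives and has pure parity $\epsilon$, then $\Sigma^{-\epsilon}M$ is even.

\begin{prop}\label{even}
The functor $X\mapsto\pi_0\bV(X)$ is a tensor functor from even objects to finite free $W$-modules. Its rank is that of $\pi_*\HH(X)$, and the odd homotopy groups of $\bV(X)$ vanish.
\end{prop}

\begin{proof}
The spectrum $\THH(X)$ is a perfect $\THH(\cO_C)$-module, so it is bounded below, and $\THH(X)/u=\HH(X)$. Hence $u$ is surjective on the odd homotopy groups, which therefore vanish. It follows that $u$ is injective on $\pi_*\THH(X)$, with cokernel $\pi_*\HH(X)$. The ring $W\otimes\cO_C$ is a finite product of copies of $\cO_C$, and we conclude that over each factor $\THH(X)$ is free on finitely many even generators.

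The module $\TC^-(X)$ is $t$-complete, and $\TC^-(X)/t=\THH(X)$ is even. So the generators lift, and over each factor they form a basis of $\TC^-(X)$. They also form a basis of $\TP(X)$. The K\"unneth maps for $\TC^-$ are equivalences modulo $(t,u)$ by Lemma~\ref{kunneth}. By boundedness below and $t$-completeness, they are equivalences.

After $K(1)$-localization $a$, $u$, $\xi$ and $t$ become invertible. Hence
$$
\mathrm{can}:L_{K(1)}\TC^-(X)\to L_{K(1)}\TP(X)
$$
is an equivalence of even periodic spectra, and $D(X)=\pi_0L_{K(1)}\TP(X)$ is a tensor functor to finite projective modules over $W\otimes_{\bbZ_p}W(C^\flat)$. The operator $\Phi=\varphi\circ\mathrm{can}^{-1}$ on $D(X)$ is $W$-linear and Frobenius-semilinear over $W(C^\flat)$. Its linearization is a monoidal transformation between tensor functors on a rigid category, so $\Phi$ is bijective.

The field $C^\flat$ is algebraically closed. By Lang's theorem, $\Phi-1$ is surjective and $D(X)=D(X)^{\Phi=1}\otimes_{\bbZ_p}W(C^\flat)$. Since $\bV(X)$ is the fiber of $\varphi-\mathrm{can}$, it has no odd homotopy groups and $\pi_0\bV(X)=D(X)^{\Phi=1}$. The remaining assertions follow by faithful flatness of $W(C^\flat)$ over $\bbZ_p$.
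\end{proof}

\section{Global Galois representations}

In this section, we apply the logarithm to $K(1)$-local K-theory and prove the two main theorems.

We use two properties of this invariant. First, $\bK_{\cO_C}\to\bK_C$ is an equivalence, since $L_{K(1)}\rK$ of a $\bbZ$-linear category is unchanged by inverting $p$ (\cite{BCM}). An embedding $\Fb\subset C$ therefore gives a $G_{F_v}$-equivariant map of $\rK_R$-algebras
\begin{equation}\label{trace}
\bK_{\Fb}\longrightarrow\bK_C\simeq\bK_{\cO_C}\longrightarrow\bV .
\end{equation}
Second, let $U$ be admissible in $\Perf(Y)$, with $Y/F$ smooth and projective, and choose $\Fb\subset\bbC$. By Suslin's rigidity and \cite{AH} there are natural equivalences
\begin{equation}\label{betti}
L_{K(1)}\rK(U_{\Fb})\simeq L_{K(1)}\rK(U_\bbC)\simeq\Ktop(U_\bbC)^\wedge_p .
\end{equation}
By \cite{Bla}, $\Ktop(U_\bbC)$ is a summand of $KU(Y(\bbC))$ and satisfies the lattice conjecture. In particular, $\pi_*\bK_{\Fb}(\one)=W[\beta^{\pm1}]$. We also note that $\bK_k/p^j$ commutes with filtered colimits in $k$.

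\begin{lemm}\label{invertible}
Let $L$ be as in Theorem~\ref{glueintro}. For almost all $p$ there is a finite extension $F'/F$ such that $L$ is invertible in $\Mod(\bK_{F'})$.
\end{lemm}

\begin{proof}
As $\dim L=\pm1$, we have $L^\vee\otimes L=\one\oplus P$, where $\HH_*(P)=0$ and $P$ is a summand of a geometric $S$. We have to show that $P$ becomes zero.

Put $U=(S^\op\otimes S)^G$. The endomorphism spectrum of $P$ is cut out from the K-theory of $U$ by an idempotent $f\in\rK_0(U^\op\otimes U)\otimes\cO$. This idempotent acts by zero on Hochschild homology, hence on periodic cyclic homology. By the lattice conjecture for $U_\bbC$, the finitely generated $\cO$-modules $f(\Ktop_i(U_\bbC)\otimes\cO)$ are finite. After enlarging $N$ they vanish, and then \eqref{betti} gives $\bK_{\Fb}(P^\vee\otimes P)=0$.

So the identity of $P$ vanishes in $\pi_0(\bK_{F'}(P^\vee\otimes P)/p)$ for some finite extension $F'$. Then $p$ is invertible in the $p$-complete ring spectrum $\bK_{F'}(P^\vee\otimes P)$, which is therefore zero.
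\end{proof}

\begin{proof}[Proof of Theorem~\ref{glueintro}]
Let $X=\Sigma^{-\epsilon}L\in\Mod(\rK_R)$. Its image in $\Mod(\bK_{\Fb})$ is $G_F$-equivariant, and it is invertible by Lemma~\ref{invertible}. Proposition~\ref{character} gives a homomorphism
$$
\rho:G_F\to1+pW .
$$

We first check that $\rho$ is continuous. The object $X$ is invertible over $F'$, so it has a logarithm $z\in\pi_{-1}\bK_{F'}(\one)$. Since $\pi_{-1}(\bK_{\Fb}(\one)/p^k)=0$, the class $z$ becomes divisible by $p^k$ over some finite extension $F''/F'$. By Proposition~\ref{character}~c), $\rho\equiv1\bmod p^{k+1}$ on the open subgroup $G_{F''}$.

Now let $v\mid p$, and apply base change along \eqref{trace}. By Proposition~\ref{even}, $\pi_0\bV(\one)=W$ and $\pi_{-1}\bV(\one)=0$. Moreover $\pi_0\bV(X)$ and $\pi_0\bV(X^\vee)$ are free of rank one, and the pairing between them is perfect. So $\one$ is a retract of $X$ in $\Mod(\bV)$. As $X$ is invertible there, its endomorphism ring is the local ring $W$, and hence $X\simeq\one$ non-equivariantly. The group $G_{F_v}$ acts on $\pi_0\bV(X)$ by the character $V_v(L)$. Parts a) and b) of Proposition~\ref{character} give $\rho|_{G_{F_v}}=\langle V_v(L)\rangle$.
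\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with c). Let $\chi_v=V_v(M)$, and let $\rho$ be the character just constructed. Its target is a torsion-free pro-$p$ group, so $\rho$ is unramified outside $p$ and trivial at the infinite places. Let $x\in F^\times$ be a unit outside $p$. Artin reciprocity gives $\prod_{v\mid p}\rho(\rec_vx)=1$, so $\prod_{v\mid p}\chi_v(\rec_vx)$ is a root of unity. By Proposition~\ref{local},
\begin{equation}\label{product}
\prod_{v\mid p}\alpha_v^{v(x)}\cdot\iota\Big(\prod_\sigma\sigma(x)^{-h(\sigma)}\Big)\quad\text{is a root of unity.}
\end{equation}
Taking for $x$ a generator of $\mathfrak p_v^m$, we get the formula in c).

Next take $x\in\cO_F^\times$, and embed $\Qb$ in $\bbC$ so that $c$ is the complex conjugation. Then \eqref{product} gives $\sum_\sigma h(\sigma)\log|\sigma(x)|=0$. By Dirichlet's unit theorem, $h(\sigma)+h(c\sigma)$ does not depend on $\sigma$. Its value $w=2\sum_\sigma h(\sigma)/[F:\bbQ]$ does not depend on $c$ either. This proves c). It also shows that every complex absolute value of $\prod\sigma(x)^{h(\sigma)}$, for $x\in F^\times$, equals $|N_{F/\bbQ}(x)|^{w/2}$. So $\alpha_v$ is a Weil number.

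Now let $r$ be arbitrary, and invert $r!$. Put $L=\Lambda^rM$ if $\epsilon=0$ and $L=\mathrm{Sym}^rM$ if $\epsilon=1$. This motive has rank one, and $L^\vee\otimes L$ is geometric, being a summand of $(M^\vee\otimes M)^{\otimes r}$. By Proposition~\ref{even}, $\det V_v(M)$ is a Tate twist of $V_v(L)$, and $\End(V_v(M))=V_v(M^\vee\otimes M)$. The latter is a summand of $V_0(\Perf(Y))\otimes\Qb_p$ for some smooth projective $Y/R$.

We prove b). The isocrystal $\TP_0[1/p]$ of the special fiber of $Y$ is filtered by Tate twists of its crystalline cohomology groups (\cite{BMS}). By \cite{KM}, the ratios $\alpha_i/\alpha_j$ of the Frobenius eigenvalues of $V_v(M)$ are therefore Weil numbers. So is $\alpha_1\cdots\alpha_r$, by the rank one case. Hence $\alpha_i^r=\alpha_1\cdots\alpha_r\prod_j(\alpha_i/\alpha_j)$ is a Weil number, and so is $\alpha_i$.

We prove a). The trace map
$$
\pi_0L_{K(1)}\rK(Y_{\Fb})[1/p]\to V_0(\Perf(Y))
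$$
preserves the pairing $(a,b)\mapsto\chi(Y,a\otimes b)$. This pairing is nondegenerate on the source, by \eqref{betti} and the K\"unneth formula for $KU$. So the map is injective. It is bijective, since both sides have dimension $\dim\HP_0(Y_F)$. Passing to summands, we see that \eqref{trace} induces $G_{F_v}$-equivariant isomorphisms of algebras
$$
\pi_0\bK_{\Fb}(M^\vee\otimes M)\otimes_W\Qb_p\simeq\End(V_v(M)),\qquad v\mid p .
$$
The left hand side carries a continuous action of $G_F$. We get a homomorphism $G_F\to PGL_r(\Qb_p)$ which restricts to the projectivization of $V_v(M)$ for each $v\mid p$. By Tate's theorem (\cite{Con}, Section 5) it lifts to a continuous $\tilde\rho:G_F\to GL_r(\Qb_p)$. Thus $\tilde\rho|_{G_{F_v}}\simeq V_v(M)\otimes\eta_v$ for some characters $\eta_v$.

Taking determinants and applying Theorem~\ref{glueintro} to $L$, we find a continuous character $\delta$ of $G_F$ which agrees with every $\eta_v^r$ up to finite order. Up to finite order, $\delta$ factors through a quotient $\bbZ_p^d$ of $G_F$, where it has a continuous $r$-th root $\eta$. The representation $\tilde\rho\otimes\eta^{-1}$ has the required property.
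\end{proof}

\begin{remar}
In rank one, the assumption on $L^\vee\otimes L$ enters only through Lemma~\ref{invertible}. So Theorem~\ref{glueintro} and Theorem~\ref{main}~c) would hold for all motives of rank one if $\Ktop/p$ were known to vanish, for almost all $p$, on motives with zero Hochschild homology. No surjectivity statement about the Chern character would be needed.
\end{remar}

\section{Some examples and applications}

\subsection{Determinants}

Let $G=1$. Recall that a motive is \emph{Kimura-finite} if it is a sum $M^+\oplus M^-$, where some exterior power of $M^+$ and some symmetric power of $M^-$ vanish. Then $M^+$ and $M^-$ have pure parity. If $r$ is the rank of $M^+$, then $\Lambda^{r+1}M^+=0$ and $\Lambda^rM^+$ is invertible, and similarly for $M^-$ (\cite{AK}, Section 9). In particular a Kimura-finite motive vanishes if its Hochschild homology does, and it is invertible if it has rank one. Theorem~\ref{main} and Proposition~\ref{even} give the following.

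\begin{coro}
Let $M$ be a Kimura-finite motive of pure parity over a number field. For almost all $v$, the determinant of the crystalline Frobenius of $V_v(M)$ is a Weil number.
\end{coro}

\subsection{Complex multiplication}

Keep $G=1$, and consider motives over $\bbC$ with rational coefficients.

\begin{coro}\label{CM}
Let $M$ be a Kimura-finite motive over $\bbC$, and let $E\subset\End(M)$ be a number field of degree $\dim_\bbC\HH_*(M)$. Then $M$ has pure parity $\epsilon$, and $\HP_\epsilon(M)$ admits $E$-stable rational structures. Each of them, together with the Hodge filtration, is a polarizable pure Hodge structure.
\end{coro}

\begin{proof}
Write $M\otimes\Qb=\bigoplus_\tau L_\tau$, where $\tau$ runs over the embeddings $E\to\Qb\subset\bbC$. The summands are Kimura-finite. They are permuted transitively by the automorphisms of the coefficient field, so all are nonzero. By the assumption on the degree, each has rank one. Hence they are invertible, and they have the same dimension $(-1)^\epsilon$. Thus $\HP_\epsilon(M)=\bigoplus_\tau\bbC_\tau$ is free of rank one over $E\otimes\bbC$, and the $E$-stable rational structures are the $E$-spans of its generators. Let $h(\tau)$ be the jump of the Hodge filtration on $\bbC_\tau$.

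The motive $M$, its $E$-action and the isomorphisms $L_\tau^\vee\otimes L_\tau\simeq\one$ are defined over a finitely generated $\Qb$-subalgebra of $\bbC$. We may assume that Hochschild homology is projective over it. Specializing to a closed point, we may assume that $M$ is defined over a number field $F\subset\Qb$, without changing $h$. For $s\in G_\bbQ$, the Hodge type of $L_\tau$ takes the value $h(s^{-1}\tau)$ at $s|_F$. By Theorem~\ref{main}~c),
$$
h(\tau)+h(c\tau)=w
$$
for all $\tau$ and all complex conjugations $c$.

For an $E$-stable rational structure, the complex conjugate of $\bbC_\tau$ is $\bbC_{\bar\tau}$. So the identity for the standard $c$ says that we have a pure Hodge structure of weight $w$. The identity for all $c$ says that it is a representation of the Serre group, and so it is polarizable (\cite{Sch}, Chapter 1).
\end{proof}

For example, let $E$ be a totally imaginary field which contains no CM field. The first cohomology of a complex torus $(E\otimes\mathbb R)/\cO_E$ is not polarizable. By the corollary, it is not the periodic cyclic homology, as a filtered $E\otimes\bbC$-module, of any Kimura-finite motive with an action of $E$.

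\subsection{Fourier--Mukai quotients of abelian varieties}\label{secorb}

Let $A/F$ be an abelian variety, and let the cyclic group $G=\langle g\rangle$ act on $T=\Perf(A)$ by arbitrary autoequivalences. The action need not preserve the standard t-structure, and $T^G$ does not come with a geometric realization.

Put $B=A\times\hat A$. By \cite{Orl}, Theorem 2.10, there is an equivalence $T^\op\otimes T\simeq\Perf(B)$ under which conjugation by $g$ becomes $\mathcal N\otimes f_*(-)$, for a line bundle $\mathcal N$ and an automorphism $f$ of the abelian variety $B$. Let $M$ be the motive defined by $T\in\cD_F$. Its realizations are the $e_\gamma$-parts of those of $T^G$, which are known as twisted sectors.

\begin{coro}\label{orbifold}
Suppose that $f$ has finitely many fixed points. Then $M$ satisfies the assumptions of Theorem~\ref{main}. In particular, for almost all $v$ the Frobenius eigenvalues on this twisted sector of $T^G$ are Weil numbers.
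\end{coro}

\begin{proof}
For a generator $s$ of $G$ we have $\HH(T,s)^\vee\otimes\HH(T,s)=\HH(\Perf(B),s)$. The fixed scheme of $s$ on $B$ is finite and reduced, so this complex is nonzero and lies in degree zero. Hence each $\HH(T,s)$ lies in a single degree. The parity of this degree is determined by the sign of $\dim M$, so $M$ has pure parity.

It remains to see that $S=T^\op\otimes T$ is geometric. Any tensor product of copies of $S$ and $S^\op$ is $\Perf(Y)$ for a power $Y$ of $B$, with $G$ acting by automorphisms and twists by line bundles. Such an action amounts to an action of $G$ on $Y$ and a $\mathbb G_m$-gerbe on $[Y/G]$ trivialized on $Y$, and the equivariant objects are the twisted perfect complexes. The class of the gerbe is killed by $n$, so it comes from a $\mu_n$-gerbe $\mathcal Y\to[Y/G]$. Then $\Perf(Y)^G$ is a direct factor of $\Perf(\mathcal Y)$. As $\mathcal Y$ is a smooth proper Deligne--Mumford stack in characteristic zero, $\Perf(\mathcal Y)$ is admissible in the derived category of a smooth projective variety (\cite{BLS}, Section 6).
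\end{proof}

\end{document}
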